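\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
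\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Turull refinement of the McKay conjecture in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turull's refinement of the McKay conjecture asks for a bijection which respects $p$-adic character fields, $p$-adic Schur indices and degrees modulo $p$. We prove it for every finite group whose non-abelian composition factors of order divisible by $p$ are of Lie type in characteristic $p$. To this end we reduce the conjecture to a condition on simple groups, which strengthens the inductive Galois--McKay condition, and verify that condition for all simple groups of Lie type in their defining characteristic.
\end{abstract}

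\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P$ a Sylow $p$-subgroup of $G$. The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, says that $G$ and $\N_G(P)$ have the same number of irreducible characters of $p'$-degree. These characters are expected to share much of their arithmetic. Isaacs and Navarro \cite{IN} compare their degrees modulo $p$, and Navarro \cite{Nav04} compares their values. Turull \cite{Tur08a} combines both predictions and adds the local Schur indices.

We take characters with values in an algebraic closure $K$ of $\Q_p$. Let $\Gamma=\Gal(K/\Q_p)$ and let $\fp$ be the maximal ideal of the valuation ring of $K$. For $\chi\in\Irr(G)$ let $[\chi]$ be the class in the Brauer group of $\Q_p(\chi)$ of the corresponding simple component of $\Q_p(\chi)G$. Its order is the Schur index of $\chi$ over $\Q_p$. We state Turull's conjecture in terms of these classes.

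\begin{conjecture}\label{conj}
There is a bijection $\Omega:\Irr_{p'}(G)\to\Irr_{p'}(\N_G(P))$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is $\Gamma$-equivariant, so that $\Q_p(\chi)=\Q_p(\Omega(\chi))$ for all $\chi$;
\item $[\chi]=[\Omega(\chi)]$ for all $\chi$;
\item $\chi(1)\equiv\pm\Omega(\chi)(1)\pmod p$ for all $\chi$.
\end{enumerate}
\end{conjecture}

Part (i) is the Galois--McKay conjecture. Navarro, Sp\"ath and Vallejo \cite{NSV} reduced it to an inductive condition on simple groups. Ruhstorfer \cite{Ruh} proved (i), and the inductive condition, for most quasi-simple groups of Lie type in defining characteristic, and Johansson \cite{Joh} treated the remaining ones. For $p=2$ parts (ii) and (iii) are automatic, and (i) holds for all groups by Ruhstorfer and Schaeffer Fry \cite{RSF}. Sp\"ath's reduction \cite{Sp13} covers (iii) without Galois automorphisms, and Chen \cite{Chen} has recently reduced the blockwise form of (i). None of these results controls Schur indices for odd $p$. Turull established his conjecture for special linear groups in defining characteristic \cite{Tur08a} and for $p$-solvable groups \cite{Tur08b,Tur13}; see the introduction of \cite{Chen} for some further cases.

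Our main result settles the defining characteristic. We count $\mathrm{Sp}_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ and ${}^2G_2(3)'$ among the simple groups of Lie type, in characteristic $2$, $2$, $2$ and $3$ respectively.

\begin{theorem}\label{main}
Suppose that every non-abelian composition factor of $G$ of order divisible by $p$ is of Lie type in characteristic $p$. Then Conjecture \ref{conj} holds for $G$ and $p$. Moreover, $\Omega$ can be chosen $\Aut(G)_P$-equivariant and such that, for suitable signs $\varepsilon_\chi$,
\[\chi(x)\equiv\varepsilon_\chi\,\Omega(\chi)(x)\pmod{\fp}\quad\text{for all }x\in\C_G(P).\]
In particular $\chi$ and $\Omega(\chi)$ lie in Brauer corresponding blocks.
\end{theorem}

\begin{corollary}\label{cor}
The conclusions of Theorem \ref{main} hold for
\begin{enumerate}[label=(\alph*)]
\item $\mathbf H^F$, where $\mathbf H$ is any connected linear algebraic group over $\overline{\F}_p$ and $F$ any Steinberg endomorphism;
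\item every almost simple group with socle of Lie type in characteristic $p$;
\item every finite subgroup of $\mathrm{GL}_n(\overline{\F}_p)$, if $p$ exceeds a bound depending only on $n$.
\end{enumerate}
\end{corollary}

We obtain Theorem \ref{main} from the next two results. The \emph{inductive Turull condition} (Definition \ref{defind}) asks for an equivariant Morita equivalence over $\Q_p$ between the parts of $p'$-degree of two group algebras.

\begin{theorem}\label{lie}
Every simple group of Lie type in characteristic $p$ satisfies the inductive Turull condition for $p$.
\end{theorem}

\begin{theorem}\label{reduction}
Let $G$ be a finite group. Suppose that the inductive Turull condition for $p$ holds for each non-abelian simple group of order divisible by $p$ which is a composition factor of a subgroup of $p'$-index in $G$. Then the conclusions of Theorem \ref{main} hold for $G$.
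\end{theorem}

We do not prove Conjecture \ref{conj} for all finite groups. By Theorem \ref{reduction}, what is missing is the inductive condition for alternating groups, sporadic groups and groups of Lie type in non-defining characteristic.

The proof of Theorem \ref{lie} starts from Maslowski's bijection \cite{Mas} and, like \cite{Sp12} and \cite{Ruh}, uses the dual of the Gelfand--Graev character. The new point is that this virtual character attaches a determinant line to each semisimple representation. Twisting by that line makes the representation unique up to a \emph{canonical} isomorphism, so that all automorphisms, linear or semilinear, act coherently. The proof of Theorem \ref{reduction} follows the pattern of \cite{IMN}, \cite{NSV} and \cite{Ros}, in the language of graded Morita equivalences of Marcus \cite{Mar}.

Section \ref{s:not} fixes notation and Section \ref{s:mor} introduces our equivalences. In Section \ref{s:ss} we construct one for the semisimple characters, and in Section \ref{s:ind} we deduce Theorem \ref{lie}. Section \ref{s:gl} treats the Glauberman correspondence. Theorems \ref{reduction} and \ref{main} are proved in Section \ref{s:red}.

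\section{Notation}\label{s:not}

\subsection{Fields}
The residue field $\kk$ of $K$ is an algebraic closure of $\F_p$. We identify $\kk^\times$ with the group of $p'$-roots of unity in $K$. Semilinear actions on $K$-spaces are assumed continuous, that is, every vector has an open stabilizer; cohomology is continuous cohomology. The Schur index over $\Q_p$ of an irreducible character divides its degree. It also divides $p-1$ if $p$ is odd, and $2$ if $p=2$, see \cite{Yam}.

\subsection{Characters and automorphisms}
For $\chi\in\Irr(G)$ let $V_\chi$ be a $KG$-module affording $\chi$ and $e_\chi$ its central idempotent. We write $c_g$ for the conjugation $x\mapsto gxg^{-1}$, and $c(M)=\{c_m\mid m\in M\}$. If $A$ acts on $G$ we put $\hat A=A\times\Gamma$. An element $a=(\alpha,\sigma)\in\hat A$ acts on $KG$ by $\sum\lambda_gg\mapsto\sum\sigma(\lambda_g)\alpha(g)$, and on $\Irr(G)$ by $e_{a\chi}=a(e_\chi)$. Subscripts denote stabilizers. If $L\trianglelefteq G$ and $\cX\subseteq\Irr(L)$, then $\Irr(G\mid\cX)$ is the set of irreducible characters lying over a member of $\cX$.

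\section{Equivariant Morita equivalences}\label{s:mor}

In this section $M\le L\le X$ are finite groups, and $A\le\Aut(X)$ stabilizes $L$ and $M$ and contains $c(M)$. For $\chi\in\Irr(L)$ and $\psi\in\Irr(M)$ let $W(\chi,\psi)$ be the $(KL,KM)$-bimodule $\Hom_K(V_\psi,V_\chi)$.

\subsection{Equivalences and links}

\begin{definition}
Let $\cX\subseteq\Irr(L)$ and $\cY\subseteq\Irr(M)$ be $\hat A$-stable. An \emph{$A$-equivalence} between $\cX$ and $\cY$ is a bimodule $W\cong\bigoplus_{\chi\in\cX}W(\chi,\Omega(\chi))$, where $\Omega:\cX\to\cY$ is a bijection, together with an additive action of $\hat A$ on $W$ such that
\begin{enumerate}[label=(E\arabic*)]
\item $a(xwy)=a(x)a(w)a(y)$ for $a\in\hat A$, $x\in KL$, $w\in W$, $y\in KM$;
\item $c_m(w)=mwm^{-1}$ for $m\in M$, $w\in W$.
\end{enumerate}
Let $P\le X$ be a $p$-subgroup. For $\alpha\in A_\psi$ call a linear map $\rho:V_\psi\to V_\psi$ \emph{$\alpha$-twisted} if it has finite order and $\rho(yv)=\alpha(y)\rho(v)$ for $y\in KM$. Then $\alpha\otimes\rho$ acts on $W\otimes_{KM}V_\psi\cong V_{\Omega^{-1}(\psi)}$. We call $W$ \emph{$P$-congruent} if for each $\psi\in\cY$ there is a sign $\varepsilon_\psi$ with
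\[\tr(\alpha\otimes\rho)\equiv\varepsilon_\psi\tr(\rho)\pmod\fp\]
whenever $\alpha\in A_\psi$ centralizes $P$ and $\rho$ is $\alpha$-twisted.
\end{definition}

Such a $W$ is a Morita bimodule between the sums of the simple components indexed by $\cX$ and $\cY$. Condition (E1) forces $\Omega$ to be $\hat A$-equivariant.

If $\hat A_\chi=\hat A_\psi$, an action of this group on $W(\chi,\psi)$ satisfying (E1) and (E2) is called a \emph{link}.

\begin{remark}\label{basic}
(a) Given an $\hat A$-equivariant bijection and a link for one pair in each orbit, induction from the stabilizers produces an $A$-equivalence. If $A=c(M)A_P$, it suffices to check $P$-congruence on these pairs.

(b) Equivalences can be pulled back along homomorphisms $A'\to A$ which respect the actions on $L$ and the elements $c_m$. They can also be composed. Let $M\le M_1\le L$, let $W_1$ be an $A_1$-equivalence for $(L,M_1)$ and $W_2$ an $A_2$-equivalence for $(M_1,M)$, with the same set of characters of $M_1$. If $A$ maps to both $A_i$, respecting the actions and the $c_m$ for $m\in M$, then $W_1\otimes_{KM_1}W_2$ is an $A$-equivalence. It is $P$-congruent if each $W_i$ is $P_i$-congruent and $\C_A(P)$ maps into $\C_{A_i}(P_i)$.

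(c) Suppose that $\C_A(P)$ is a $p$-group. Then $\rho$ may be scaled so that $\rho$ and $\alpha\otimes\rho$ have $p$-power order. So $P$-congruence just says that $\chi(1)\equiv\pm\Omega(\chi)(1)\pmod p$ for all $\chi$.
\end{remark}

We say that a finite group $G$ with Sylow $p$-subgroup $P$ has \emph{property} (T) if there is a $P$-congruent $\Aut(G)_P$-equivalence between $\Irr_{p'}(G)$ and $\Irr_{p'}(\N_G(P))$.

\begin{lemma}\label{conseq}
If $G$ has property \textup{(T)}, then the conclusions of Theorem \ref{main} hold for $G$.
\end{lemma}

\begin{proof}
Let $M=\N_G(P)$, $\psi=\Omega(\chi)$ and $E=\Q_p(\chi)=\Q_p(\psi)$. By Galois descent the $\Gamma_\chi$-fixed points of $W(\chi,\psi)$ form an $(EGe_\chi,EMe_\psi)$-bimodule which is an $E$-form of $W(\chi,\psi)$. It is a Morita bimodule since it becomes one over $K$. Hence $[\chi]=[\psi]$.

For $x\in\C_G(P)$ take $\alpha=c_x$ and $\rho=x$. Then $\alpha\otimes\rho$ is the action of $x$ by (E2), and we get the congruence of values.

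Finally let $\mathcal C$ be a conjugacy class of $G$. The set $\mathcal C\cap\C_G(P)$ is empty or a single $M$-class, and its size is congruent to $|\mathcal C|$ modulo $p$. So the central character of $\chi$ at the sum of $\mathcal C$ is congruent to that of $\psi$ at the sum of $\mathcal C\cap\C_G(P)$. This is the Brauer correspondence.
\end{proof}

\subsection{The obstruction to a link}\label{ss:obs}
Suppose that $\hat A_\chi=\hat A_\psi$ and that $M\cap\Z(X)$ acts by the same scalars on $V_\chi$ and $V_\psi$. Consider the pairs $(a,f)$, where $a\in\hat A_\chi$ and $f$ is an additive bijection of $W(\chi,\psi)$ satisfying (E1) for $a$. They form an extension of $\hat A_\chi$ by $K^\times$, in which (E2) defines a normal copy of $c(M)$. The quotient $\cE$ by this copy has a class
\[o(\chi,\psi)\in H^2(\hat A_\chi/c(M),K^\times),\]
which vanishes if and only if a link exists.

\begin{lemma}\label{obs}
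\begin{enumerate}[label=(\alph*)]
\item If $\cE$ acts semilinearly on a line so that $\lambda\in K^\times$ acts as $\lambda^d$, then $d\cdot o(\chi,\psi)=0$.
\item If $\chi$ and $\psi$ are realizable over $\Q_p(\chi)$, then $|A:c(M)|\cdot o(\chi,\psi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the action on a basis vector gives a cochain whose coboundary is the $d$-th power of the cocycle. In (b), the class restricts to zero on $\Gamma_\chi$, whose index divides $|A:c(M)|$.
\end{proof}

\subsection{Passing to overgroups}

\begin{lemma}\label{up}
Let $L\trianglelefteq N\le X$ and $N=LH$ with $L\cap H=M$. Suppose that $A$ stabilizes $H$ and contains $c(H)$. An $A$-equivalence $W$ between $\cX\subseteq\Irr_{p'}(L)$ and $\cY\subseteq\Irr_{p'}(M)$ induces an $A$-equivalence between $\Irr(N\mid\cX)$ and $\Irr(H\mid\cY)$. It is $P$-congruent if $W$ is, and it matches the characters of $p'$-degree.
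\end{lemma}

\begin{proof}
We use the construction of \cite{Mar}. On $\tilde W=KN\otimes_{KL}W$ put
\[(n\otimes w)h=nh\otimes c_h^{-1}(w),\qquad a(n\otimes w)=a(n)\otimes a(w)\qquad(h\in H,\ a\in\hat A).\]
By (E2) the first formula extends the right action of $M$, and (E1), (E2) hold for $\tilde W$. The functor $\tilde W\otimes_{KH}-$ sends $V$ to $W\otimes_{KM}V$, with $h\in H$ acting as $c_h\otimes h$. The same construction for the dual of $W$ gives an inverse functor. So $\tilde W$ is an $A$-equivalence.

If $\chi$ corresponds to $\psi$, we can write
\[V_\psi=\bigoplus_\theta V_{\Omega(\theta)}\otimes U_\theta,\qquad V_\chi=\bigoplus_\theta V_\theta\otimes U_\theta,\]
where $\theta$ runs over an $H$-orbit in $\cX$. Thus $\chi(1)/\theta(1)=\psi(1)/\Omega(\theta)(1)$.

An $\alpha$-twisted map $\rho$ permutes the summands. On a summand that it fixes, it has the form $\rho_\theta\otimes u_\theta$ with both factors of finite order, and there $\alpha\otimes\rho=(\alpha\otimes\rho_\theta)\otimes u_\theta$. Modulo $p$ the sign $\varepsilon_{\Omega(\theta)}$ is determined by the degrees, so it is constant on the orbit. Adding up the traces gives the congruence.
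\end{proof}

\section{Semisimple characters}\label{s:ss}

Let $\G$ be a simple algebraic group of simply connected type over $\kk$, and $F$ a Steinberg endomorphism such that $G=\G^F$ is quasi-simple. Suzuki and Ree groups are allowed. Fixed points under $F$ are denoted by the corresponding non-bold letter.

\subsection{A regular embedding}
Fix a maximal torus and a Borel subgroup $\T\le\B=\T\U$, with simple roots $\alpha_i$ $(i\in I)$, root homomorphisms $x_i$ and Weyl group $\mathcal W$. Call a bijective endomorphism $\varphi$ of $\G$ \emph{standard} if it stabilizes $\T$ and $\B$ and satisfies
\[\varphi(x_i(u))=x_{\varphi(i)}(u^{q_i})\]
for a permutation of $I$ and powers $q_i$ of $p$. We may assume that $F$ is standard. The standard endomorphisms commuting with $F$ induce the group $D$ of field and graph automorphisms of $G$, including the exceptional ones.

Let $\tilde\G$ be the quotient of $\G\times\T$ by the scheme-theoretic centre of $\G$, embedded by $z\mapsto(z,z^{-1})$. This group has derived subgroup $\G$ and connected centre $\mathbf Z\cong\T$. Standard endomorphisms extend to $\tilde\G$ by acting on both factors. Put $\tilde\T=\T\mathbf Z$ and $\tilde\B=\B\mathbf Z$.

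The advantage of this large embedding is that $t\mapsto(t,t^{-1})$ gives a canonical splitting $\tilde\T=\mathbf Z\times\T_{\mathrm{ad}}$. Hence the cocharacter group of $\tilde\T$ is
\[Y=Y_0\oplus\bigoplus_{i\in I}\mathbb Z\omega_i,\]
where $Y_0=Y(\mathbf Z)$ and the $\omega_i$ are the fundamental coweights of $\T_{\mathrm{ad}}$. For standard $\varphi$ we have
\begin{equation}\label{std}
\varphi(Y_0)\subseteq Y_0,\qquad\varphi(\omega_i)=q_i\omega_{\varphi(i)}.
\end{equation}

The group $U$ is a Sylow $p$-subgroup of $G$ with normalizer $B$. By the description of $\Aut(G)$ in \cite[Section 2.5]{GLS}, $D$ acts on $\tilde G$ and
\[A:=\Aut(G)_U=(\tilde B\rtimes D)/Z.\]
The group $\tilde G/G\cong\tilde B/B$ is abelian of $p'$-order. Let $\Lambda$ be its character group. It acts on $K\tilde G$ by the algebra automorphisms $g\mapsto\lambda(g)g$.

\subsection{Linear characters of $U$}\label{ss:lin}
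Let $U_1=[\U,\U]^F$. The $x_i$ give coordinates $u_i$ on $\U/[\U,\U]$. They identify $U/U_1$ with a product of finite fields $\F_{q_O}$, one for each $F$-orbit $O\subseteq I$. The factor $\F_{q_O}$ is parametrized by any $u_i$ with $i\in O$, and these coordinates differ by field automorphisms. The group $T_{\mathrm{ad}}=\prod_O\F_{q_O}^\times$ acts by multiplication, and $D$ acts by permutations and field automorphisms. The resulting action of $T_{\mathrm{ad}}\rtimes D$ is faithful, so
\begin{equation}\label{cent}
\C_A(U)\le c(U).
\end{equation}

Fix a primitive $p$-th root of unity $\zeta\in K$. Put $\xi_O(u)=\zeta^{\operatorname{Tr}(u_i)}$, where $i\in O$ and $\operatorname{Tr}$ is the trace from $\F_{q_O}$ to $\F_p$. For an $F$-stable subset $J\subseteq I$ let $\xi_J=\prod_{O\subseteq J}\xi_O\in\Irr(U)$. Let $e^+$, respectively $e^-$, be the sum of the idempotents $e_{\xi_J}$ for which $|J/F|$ is even, respectively odd. The group $D$ permutes the $\xi_J$ as it permutes the sets $J$.

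As in \cite[Section 6]{Ruh}, the Galois action on the $\xi_J$ can be undone by a torus element. For $\sigma\in\Gamma$ with $\sigma(\zeta)=\zeta^b$, $b\in\F_p^\times$, put $t_\sigma=\prod_{i\in I}\omega_i(b)$. By \eqref{std}, $\sigma\mapsto t_\sigma$ is a homomorphism into the $D$-fixed points of $\tilde T$. Since $t_\sigma$ multiplies every $u_i$ by $b$, the ring automorphism $\sigma^\sharp=c_{t_\sigma}\circ\sigma$ of $K\tilde G$ fixes every $e_{\xi_J}$. Letting $\sigma$ act as $\sigma^\sharp$, we obtain an action of
\[\mathcal G=\Lambda\rtimes(D\times\Gamma)\]
on $K\tilde G$ which stabilizes $K\tilde B$ and fixes $e^+$ and $e^-$. For a $KU$-module $V$ put
\[\epsilon(V)=\dim e^+V-\dim e^-V.\]

\subsection{Local and global characters}
For an $F$-stable torus $\mathbf S$ we use the usual functorial identification of $\Irr(\mathbf S^F)$ with the group of $F$-fixed elements of $\Hom(Y(\mathbf S),\kk^\times)$.

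The $\xi_J$ represent the $\tilde T$-orbits on $\Irr(U/U_1)$. The stabilizer of $\xi_J$ in $\tilde T$ is $\tilde T_J$, where $\tilde\T_J$ is the torus with cocharacter group $Y_J=Y_0\oplus\bigoplus_{i\notin J}\mathbb Z\omega_i$. By Clifford theory, $\tilde\cY:=\Irr(\tilde B/U_1)$ consists of the pairwise distinct characters
\[\psi_{J,\tau}=\operatorname{Ind}_{\tilde T_JU}^{\tilde B}(\tau\xi_J),\qquad\tau\in\Irr(\tilde T_J).\]

The Lusztig series of $\tilde G$ are indexed by the $F$-fixed $\mathcal W$-orbits of elements $s\in\Hom(Y,\kk^\times)$. As $\mathbf Z$ is connected, each series contains exactly one semisimple character $\chi_s$, and the Alvis--Curtis dual of the Gelfand--Graev character is $\sum_s\pm\chi_s$. Harish-Chandra restriction sends the Gelfand--Graev character to that of the Levi subgroup. So the definition of the duality gives
\begin{equation}\label{dual}
\sum_J(-1)^{|J/F|}\operatorname{Ind}_U^{\tilde G}(\xi_J)=\sum_s\pm\chi_s.
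\end{equation}
Moreover $\chi_s(1)$ is the $p'$-part of the index of the centralizer of $s$ in the dual group. For these facts see \cite[Sections 8.1--8.4]{Car}. Let $\tilde\cX$ be the set of the $\chi_s$.

\begin{lemma}\label{pm}
For $\chi\in\tilde\cX\cup\tilde\cY$ we have $\epsilon(V_\chi)=\pm1$ and $\chi(1)\equiv\pm1\pmod p$.
\end{lemma}

\begin{proof}
For $\chi_s$ the first claim is \eqref{dual}. The second holds because the $p'$-part of the order of a finite reductive group is $\pm1$ modulo $p$. The restriction of $\psi_{J,\tau}$ to $U$ is the sum of the $\tilde T$-orbit of $\xi_J$, which has length $\prod_{O\subseteq J}(q_O-1)$.
\end{proof}

\subsection{Maslowski's bijection}
The next result is a coordinate-free version of the bijection of \cite{Mas}, whose Galois equivariance is due to \cite{Ruh}. We give the proof since we need it for our $\tilde\G$ and for all $F$.

\begin{proposition}\label{bij}
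There is a $\mathcal G$-equivariant bijection $\tilde\Omega:\tilde\cX\to\tilde\cY$ which preserves the underlying characters of $Z$.
\end{proposition}

\begin{proof}
Let $Y^+=Y_0\oplus\bigoplus_i\mathbb Z_{\ge0}\,\omega_i$ be the monoid of dominant cocharacters. The invariant ring $\kk[Y]^{\mathcal W}$ is a polynomial ring over $\kk[Y_0]$ in the orbit sums of the $\omega_i$, by the argument of \cite[VI, 3.4]{Bou}. Hence there is a bijection $\pi$ from $\Hom(Y,\kk^\times)/\mathcal W$ to the set of monoid homomorphisms $Y^+\to(\kk,\cdot)$, given by
\[\pi(s)|_{Y_0}=s|_{Y_0},\qquad\pi(s)(\omega_i)=\sum_{y\in\mathcal W\omega_i}s(y).\]
Let $\varphi$ be standard. It normalizes $\mathcal W$, and $p$-th powers are additive in $\kk$. So \eqref{std} gives
\[\pi(s\circ\varphi)=\pi(s)\circ\varphi,\qquad\pi(s^p)=\pi(s)^p,\qquad\pi(sz)=\pi(s)z,\]
where $z\in\Hom(Y,\kk^\times)$ is any element trivial on the coroots.

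A monoid homomorphism $f:Y^+\to\kk$ amounts to the set $J=\{i\mid f(\omega_i)=0\}$ together with some $\tau\in\Hom(Y_J,\kk^\times)$. It is $F$-fixed if and only if $J$ is $F$-stable and $\tau\in\Irr(\tilde T_J)$. So we obtain a bijection by setting $\tilde\Omega(\chi_s)=\psi_{J,\tau}$ when $\pi(s)$ corresponds to $(J,\tau)$.

By \eqref{dual}, $\tilde\cX$ consists of the $\chi\in\Irr(\tilde G)$ with $\epsilon(V_\chi)\ne0$, so it is $\mathcal G$-stable. The character formula for Deligne--Lusztig characters shows how the parameter $s$ transforms:
\begin{itemize}
\item composing with $\varphi\in D$ replaces $s$ by $s\circ\varphi$;
\item applying $\sigma\in\Gamma$ replaces $s$ by $s^{p^e}$, if $\sigma$ acts as the $p^e$-th power on the $|\tilde G|_{p'}$-th roots of unity;
\item multiplying by $\lambda\in\Lambda$ replaces $s$ by $sz$, where $z$ corresponds to $\lambda|_{\tilde T}$.
\end{itemize}
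It also shows that $s|_{Y_0}$ is the underlying character of $Z$. By \ref{ss:lin} the same rules hold for the homomorphism $f$ attached to $\psi_{J,\tau}$. The claim follows.
\end{proof}

\subsection{From the bijection to an equivalence}
Let $\cX\subseteq\Irr_{p'}(G)$ and $\cY\subseteq\Irr_{p'}(B)$ be the sets of characters lying below $\tilde\cX$ and $\tilde\cY$. Thus $\cY=\Irr(B/U_1)$.

\begin{theorem}\label{ss}
There is a $U$-congruent $A$-equivalence between $\cX$ and $\cY$.
\end{theorem}

\begin{proof}
\textbf{First step: canonical modules.} Let $\chi\in\tilde\cX\cup\tilde\cY$ and $V=V_\chi$. Write $\det$ for the top exterior power, and define
\[\delta(V)=\det(e^+V)\otimes\det(e^-V)^{-1},\qquad V^\natural=V\otimes\delta(V)^{-\epsilon(V)}.\]
With the group acting on the first factor, $V^\natural$ again affords $\chi$.

For $g\in\mathcal G$ there is an additive bijection $f:V_\chi\to V_{g\chi}$ with $f(xv)=g(x)f(v)$ for all $x$ in the group algebra, and $f$ is unique up to a scalar. Since $g$ fixes $e^\pm$, the map $f$ induces a bijection $V_\chi^\natural\to V_{g\chi}^\natural$. Replacing $f$ by $\mu f$, with $\mu\in K^\times$, multiplies this bijection by $\mu^{1-\epsilon(V)^2}$, which is $1$ by Lemma \ref{pm}. So the bijection depends only on $g$, and these bijections compose correctly.

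Hence $\mathcal G$ acts on $\bigoplus_{\tilde\cX}V_\chi^\natural$ and on $\bigoplus_{\tilde\cY}V_\psi^\natural$. The actions are continuous, since all modules are defined over a finite extension of $\Q_p$. By Proposition \ref{bij}, $\mathcal G$ therefore acts on
\[\tilde W=\bigoplus_{\chi\in\tilde\cX}\Hom_K(V^\natural_{\tilde\Omega(\chi)},V^\natural_\chi),\]
with $g(xwy)=g(x)g(w)g(y)$ for $x\in K\tilde G$ and $y\in K\tilde B$.

\textbf{Second step: the action of $\hat A$.} Let $b\in\tilde B$ act on $\tilde W$ by $w\mapsto bwb^{-1}$, let $D$ act as above, and let $\sigma\in\Gamma$ act by $w\mapsto t_\sigma^{-1}\sigma^\sharp(w)t_\sigma$. As $\sigma\mapsto t_\sigma$ is a homomorphism into $\tilde T^D$, this defines an action of $(\tilde B\rtimes D)\times\Gamma$. The subgroup $Z$ acts trivially by Proposition \ref{bij}. We obtain an action of $\hat A$ satisfying (E1) and (E2). It normalizes the action of $\Lambda$, because conjugation by $\tilde B$ commutes with $\Lambda$.

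\textbf{Third step: descent to $G$.} The $\Lambda$-eigenspaces make $\tilde W$ a $\tilde G/G$-graded bimodule. Its identity component $W=\tilde W^\Lambda$ is an $\hat A$-stable $(KG,KB)$-bimodule, and
\[\tilde W=K\tilde G\otimes_{KG}W=W\otimes_{KB}K\tilde B.\]
The inverse bimodule $\tilde W'=\bigoplus\Hom_K(V_\chi^\natural,V^\natural_{\tilde\Omega(\chi)})$ is graded in the same way. Let $e\in KG$ and $e'\in KB$ be the sums of the idempotents of $\cX$ and of $\cY$. Composition of maps gives $\Lambda$-equivariant isomorphisms
\[\tilde W\otimes_{K\tilde B}\tilde W'\cong K\tilde Ge,\qquad\tilde W'\otimes_{K\tilde G}\tilde W\cong K\tilde Be'.\]
Taking identity components shows that $W$ is a Morita bimodule between $KGe$ and $KBe'$. So $W$ is an $A$-equivalence; let $\Omega$ be its bijection.

\textbf{Fourth step: congruences.} For $\chi\in\tilde\cX$ we have $V_\chi\cong W\otimes_{KB}V_{\tilde\Omega(\chi)}$ as $KG$-modules. Hence $\chi(1)/\theta(1)=\tilde\Omega(\chi)(1)/\Omega(\theta)(1)$ for $\theta\in\cX$ below $\chi$. Lemma \ref{pm} now gives $\theta(1)\equiv\pm\Omega(\theta)(1)\pmod p$. We conclude by \eqref{cent} and Remark \ref{basic}(c).
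\end{proof}

\section{The inductive Turull condition}\label{s:ind}

\subsection{The condition}

\begin{definition}\label{defind}
Let $S$ be a non-abelian simple group of order divisible by $p$. Let $G$ be the quotient of its universal covering group by the Sylow $p$-subgroup of the centre, and let $P$ be a Sylow $p$-subgroup of $G$. Then $S$ satisfies the \emph{inductive Turull condition} for $p$ if there are an $\Aut(G)_P$-stable subgroup $M$ with $\N_G(P)\le M<G$ and a $P$-congruent $\Aut(G)_M$-equivalence between $\Irr_{p'}(G)$ and $\Irr_{p'}(M)$.
\end{definition}

\begin{remark}
This implies the inductive Galois--McKay condition of \cite{NSV}, although we do not use that fact. A projective representation $\mathcal P'$ associated with $\Omega(\chi)$ gives the projective representation $\alpha\mapsto\alpha\otimes\mathcal P'(\alpha)$ associated with $\chi$. It has the same factor set, central scalars and comparison functions. What a link adds is that the intertwining maps are also multiplicative in the Galois direction.
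\end{remark}

We always take $M=\N_G(P)$ and $A=\Aut(G)_P$. Consider the list
\begin{equation}\label{list}
\mathrm{Sp}_{2n}(2)'\ (n\ge2),\quad G_2(2)',\quad F_4(2),\quad{}^2F_4(2)'\quad(p=2);\qquad G_2(3),\quad{}^2G_2(3)'\quad(p=3).
\end{equation}

\begin{proposition}\label{generic}
Theorem \ref{lie} holds for the groups not in \eqref{list}.
\end{proposition}

\begin{proof}
The exceptional part of the Schur multiplier is a $p$-group \cite[Section 6.1]{GLS}, so $G=\G^F$ is as in Section \ref{s:ss}. By \cite[Lemma 7]{How} we have $[U,U]=U_1$, hence $\cY=\Irr_{p'}(B)$. By \cite[Theorem 6.8]{Mal} and Jordan decomposition, the characters of $\tilde G$ of $p'$-degree are the semisimple ones; see also \cite[Section 3]{Sp12}. Hence $\cX=\Irr_{p'}(G)$, and Theorem \ref{ss} applies.
\end{proof}

\subsection{The exceptions for $p=3$}

\begin{proposition}\label{three}
The groups $G_2(3)$ and ${}^2G_2(3)'$ satisfy the inductive Turull condition for $p=3$.
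\end{proposition}

\begin{proof}
In both cases $G=S$ and $\C_A(P)$ is a $3$-group. By Remark \ref{basic}(c) every equivalence between characters of $3'$-degree is $P$-congruent.

Let $G=G_2(3)$. Then $A=B\rtimes\langle\gamma\rangle$, where $\gamma$ is the graph automorphism of order $2$. By Theorem \ref{ss} it suffices to treat the characters outside $\cX$ and $\cY$.

The commutator relations show that $U/[U,U]\cong\F_3^3$, the first two coordinates giving $U/U_1$. The group $T\cong C_2^2$ changes an even number of signs, and $\gamma$ interchanges the first two coordinates and fixes the third. So $\Irr_{3'}(B)\setminus\cY$ has six elements:
\begin{itemize}
\item $\psi_+,\psi_-$ of degree $2$, over the character $(0,0,1)$ of $\F_3^3$, where $\psi_+$ has the element $\operatorname{diag}(-1,-1,1)$ of $T$ in its kernel;
\item $\psi',\psi''$ of degree $4$, over $(1,0,1)$ and $(0,1,1)$;
\item $\psi_1,\psi_2$ of degree $4$, over $(1,1,\pm1)$.
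\end{itemize}
The first four factor through $\mathfrak S_3\times C_2$ or $\mathfrak S_3\times\mathfrak S_3$, and the last two are induced from linear characters of order $3$. So all six are realizable over their character fields.

The set $\Irr_{3'}(G)\setminus\cX$ consists of six unipotent characters, of degrees $104$, $14$, $91$, $91$, $64$, $64$. They too are realizable over their character fields \cite{Lus,Geck}. The data in the following table are the same for the global and the local characters of each row. For $G$ they are taken from \cite{Atlas}. For $B$ they follow by inducing the obvious linear characters to $B\langle\gamma\rangle$.
\[
\begin{array}{c|c|c|c|c}
\chi(1)&\psi&\text{field}&\text{action of }\gamma&\text{field of an extension}\\ \hline
104&\psi_+&\Q_3&\text{fixed}&\Q_3\\
14&\psi_-&\Q_3&\text{fixed}&\Q_3(\sqrt{-3})\\
91,\,91&\psi',\psi''&\Q_3&\text{interchanged}&\\
64,\,64&\psi_1,\psi_2&\Q_3(\sqrt{-3})&\text{fixed}&\Q_3(\sqrt{-3})
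\end{array}
\]
Thus the rows define an $\hat A$-equivariant bijection. Let $\chi$ correspond to $\psi$, and realize both over $E=\Q_3(\chi)$. This gives a link if $\gamma$ moves $\chi$. Otherwise $\gamma$ is implemented on the two modules by matrices $j$ and $j'$ over $E$, whose squares are scalars $a$ and $a'$. The extensions have fields $E(\sqrt a)$ and $E(\sqrt{a'})$. These agree, so we may rescale to get $a=a'$. Letting $\gamma$ act by $w\mapsto jwj'^{-1}$ gives a link.

Now let $G={}^2G_2(3)'\cong\mathrm{SL}_2(8)$. Then $P\cong C_9$, the group $M$ is dihedral of order $18$, and $|A:c(M)|=3$. The $3'$-characters of $G$ are the trivial character, the Steinberg character and four characters $\chi_\lambda$ of degree $7$. Here $1\neq\lambda\in\Irr(P)$ is taken up to inversion, and $\chi_\lambda=-\lambda-\lambda^{-1}$ on $P\setminus\{1\}$. Send them to the trivial character, the sign character and $\operatorname{Ind}_P^M\lambda$. This bijection is $\hat A$-equivariant.

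All Schur indices involved are $1$, so $3\cdot o(\chi,\psi)=0$ by Lemma \ref{obs}(b). As $G$ is perfect and $|M:M'|=2$, the group $c(M)$ acts trivially on $(\det W(\chi,\psi))^{\otimes2}$. By Lemma \ref{obs}(a), $o(\chi,\psi)$ is also killed by $2\chi(1)\psi(1)$, so it vanishes.
\end{proof}

\subsection{The exceptions for $p=2$}

\begin{proposition}\label{two}
The groups listed for $p=2$ in \eqref{list} satisfy the inductive Turull condition.
\end{proposition}

\begin{proof}
Here $G=S$, except that $G=3.\mathfrak A_6$ for $S=\mathrm{Sp}_4(2)'$. In all cases $M=P\times\Z(G)$, and $A$ is a Sylow $2$-subgroup of $\Aut(S)$. So congruence is automatic. We identify $P$ with $c(P)\le A$. By \cite{Joh} there is an $\hat A$-equivariant bijection $\Irr_{2'}(G)\to\Irr_{2'}(M)$ preserving central characters. Let $\chi$ correspond to the linear character $\psi$, and put $\lambda=\psi|_P$.

We claim that $\lambda$ extends to a $1$-cocycle $\hat A_\lambda\to K^\times$.

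If $A=P\rtimes D$ for some subgroup $D$, take the cocycle which is trivial on $(D\times\Gamma)_\lambda$. This covers $\mathrm{Sp}_{2n}(2)$ for $n\ge3$, and $F_4(2)$. It also covers $G_2(2)'$, where $|A:P|=2$ and $A$ is generated by involutions.

For $S\cong\mathfrak A_6$ the group $P$ is dihedral of order $8$, so $\lambda$ is rational. The group $A'$ is the cyclic subgroup of order $4$ in $P$, and $A/A'$ is elementary abelian. Either $\lambda$ is trivial on $A'$, or $A_\lambda=P\times C_2$ is a Sylow $2$-subgroup of $\mathfrak S_6$. In both cases $\lambda$ has a rational extension to $A_\lambda$.

For $S={}^2F_4(2)'$, every character of odd degree extends to $\Aut(S)=S.2$ by \cite{Atlas}. Its two extensions are distinguished by their determinants, so they have the same field as the character itself. Hence $\Irr_{2'}(S.2)$ has twice as many elements, and twice as many $\Gamma$-orbits, as $\Irr_{2'}(S)$. By \cite{RSF} the same holds for $\Irr(A/A')$ and $\Irr(P/P')$. It follows that $\lambda$ extends to $A$ with the same field of values. This proves the claim.

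The cocycle defines a semilinear action of $\hat A_\lambda$ on a line $\mathcal L$, on which $P$ acts by $\lambda$. As $G$ is perfect, $c(M)$ acts trivially on $\det W(\chi,\psi)\otimes\mathcal L^{\otimes\chi(1)}$. So $o(\chi,\psi)$ is killed by the odd number $\chi(1)$. Both characters have Schur index $1$ over $\Q_2$, so by Lemma \ref{obs}(b) it is also killed by a power of $2$.
\end{proof}

Propositions \ref{generic}, \ref{three} and \ref{two} prove Theorem \ref{lie}.

\section{The Glauberman correspondence}\label{s:gl}

Let a $p$-group $P$ act on a $p'$-group $L$, and put $C=\C_L(P)$. The Glauberman correspondent $\theta^*\in\Irr(C)$ of a $P$-invariant $\theta\in\Irr(L)$ is the unique constituent of $\theta|_C$ whose multiplicity $e$ is prime to $p$. One has $e\equiv\pm1\pmod p$, and the correspondence can be computed in stages along normal subgroups of $P$, see \cite[Chapter 13]{Isa}. The Brauer homomorphism $\Br_P$ maps the reduction of $e_\theta$ to that of $e_{\theta^*}$, see \cite{Alp}.

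The next result is in substance due to Dade \cite{Dade80} and Turull \cite{Tur08b}. We include a proof of the exact form we need. For a module $V$ of $P$ in characteristic $p$, we write $V(P)$ for the quotient of $V^P$ by the relative traces from proper subgroups. If $V$ is a permutation module, $\dim V(P)$ is the number of fixed basis vectors.

\begin{proposition}\label{glau}
Let $A=\Aut(L\rtimes P)_P$. There is a $P$-congruent $A$-equivalence between the set of $P$-invariant characters in $\Irr(L)$ and $\Irr(C)$.
\end{proposition}

\begin{proof}
Using the derived series of $P$ and Remark \ref{basic}(b), we may assume that $P$ is abelian. The Glauberman correspondence is $\hat A$-equivariant, so we need a congruent link for $(\theta,\theta^*)$.

Let $\cO$ be the unramified extension of $\mathbb Z_p$ generated by the $|L|$-th roots of unity, $\kappa=\cO/p\cO$ and $\Gamma_0=\Aut(\kappa)$. Bars denote reduction modulo $p$. The algebras $\cO Le_\theta$ and $\cO Ce_{\theta^*}$ are the endomorphism algebras of lattices $V$ and $V^*$. Put $W=\Hom_\cO(V^*,V)$ and $\mathcal A=(A\times\Gamma_0)_\theta/c(C)$.

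As in \ref{ss:obs} we obtain an extension $\cE$ of $\mathcal A$ by $\cO^\times=\kappa^\times\times(1+p\cO)$, and a splitting of $\cE$ gives a link by extension of scalars. The group $\cE$ acts on $E=\Hom_{\cO C}(V^*,V)$, which has rank $e$. Taking determinants, we see that $e$ kills the class of $\cE$. Its component in the $p$-group $H^2(\mathcal A,1+p\cO)$ therefore vanishes. It remains to split $\bar\cE=\cE/(1+p\cO)$, which acts on $\bar E$.

\textbf{First step: an endo-permutation module.} As $\kappa^\times$ is a $p'$-group, the map $P\to\mathcal A$ lifts uniquely to $\bar\cE$. This makes $\bar E$ a $\kappa P$-module. By uniqueness, an element $f\in\bar\cE$ over $(\alpha,\sigma)$ satisfies $fxf^{-1}=\alpha(x)$ for $x\in P$. As a $P$-algebra,
\[\End_\kappa(\bar E)\cong(\kappa L\bar e_\theta)^C\,\bar e_{\theta^*}.\]
This is a direct summand of $\kappa L$, and hence a permutation module. Moreover
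\[\End_\kappa(\bar E)(P)\cong(\kappa C\bar e_{\theta^*})^C=\kappa.\]
So $\bar E$ is a capped endo-permutation module.

\textbf{Second step: the splitting.} For $R<P$ let $I_R$ be the augmentation ideal of $\kappa[P/R]$. By Dade's classification for abelian groups \cite{Dade78}, the class of $\bar E$ in the Dade group is, after extending scalars to $\kk$, that of
\[Y=\bigotimes_{R<P}I_R^{\otimes n_R},\]
where negative powers are powers of the dual. The integers $n_R$ are unique if we require $n_R\in\{0,1\}$ for $P/R$ cyclic and $n_R=0$ for $|P/R|=2$.

The module $\bar E$ is isomorphic to its twist by any $(\alpha,\sigma)\in\mathcal A$, so $n_{\alpha(R)}=n_R$. Hence $\mathcal A$ acts semilinearly on $Y$, through its action on $P$ and $\kappa$ and by permuting the factors. Consequently $\bar\cE$ acts semilinearly on
\[\mathcal L=\Hom_\kappa(Y,\bar E)(P),\]
with $\kappa^\times$ acting by scalar multiplication.

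Since $Y$ and $\bar E$ have the same class, $\Hom_\kappa(Y,\bar E)$ is a permutation module. Each $\End(I_R)$ is the sum of $\kappa$ and a free $\kappa[P/R]$-module, so $\dim\End(Y)(P)=1$. Therefore
\[(\dim\mathcal L)^2=\dim\End(Y)(P)\cdot\dim\End(\bar E)(P)=1.\]
The stabilizer in $\bar\cE$ of a non-zero vector of $\mathcal L$ is thus a complement to $\kappa^\times$. We use it to define the link.

\textbf{Third step: the congruence.} Let $\alpha\in A_\theta$ centralize $P$, and let $f$ be its action on $\bar E$. Then $f\in\End(\bar E)^P$. As $\alpha$ acts trivially on $Y$ and on $\mathcal L$, we have $\Br_P(f)=1$. Relative traces from proper subgroups have matrix trace zero, so $\tr f=e$ in $\kappa$.

Let $\rho\in\mathrm{GL}_\cO(V^*)$ implement $\alpha$. A multiple of $\rho$ by a unit of the valuation ring of $K$ is $\alpha$-twisted, so it suffices to check the congruence for $\rho$. Let $r\in\kappa L\bar e_\theta$ be the reduction of $\alpha\otimes\rho$. It implements $\alpha$ on $\kappa L\bar e_\theta$. Hence $P$ stabilizes the line $\kappa r$, and so fixes $r$.

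The element $(1-\bar e_{\theta^*})r$ lies in the kernel of $\Br_P$, so it has trace zero. On $\bar e_{\theta^*}\bar V=\bar E\otimes\bar V^*$ the element $r$ acts as $f\otimes\bar\rho$. Thus $\tr r=e\tr\bar\rho=\pm\tr\bar\rho$, with a sign independent of $\alpha$.
\end{proof}

\section{The reduction theorem}\label{s:red}

In this section $N$ is a finite group and $P$ is a Sylow $p$-subgroup of $N$.

\subsection{Clifford theory}\label{ss:cl}
Let $L$ be a characteristic subgroup of $N$. Put $M=L\N_N(P)=\N_N(LP)$ and $A=\Aut(N)_{LP}=c(M)\Aut(N)_P$. Let $\Theta$ be the set of $P$-invariant characters in $\Irr_{p'}(L)$.

Fix $\theta\in\Theta$. The centralizer $\mathcal T$ of the matrix algebra $\mathcal S=KLe_\theta$ in $KN_\theta e_\theta$ is a twisted group algebra of $N_\theta/L$, and $KN_\theta e_\theta=\mathcal S\otimes_K\mathcal T$. The homogeneous units of $\mathcal T$ form a central extension $\mathcal U$ of $N_\theta/L$ by $K^\times$. Its derived subgroup is finite by Schur's theorem. Hence
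\[N^\flat_\theta=\{t\in\mathcal U\mid t^{|N|}\in[\mathcal U,\mathcal U]\}\]
is a finite characteristic subgroup of $\mathcal U$, and it maps onto $N_\theta/L$. Compare the semilinear central extensions in \cite{Chen}. For $z\in\Z(N)$ the element $ze_\theta$ is central in $\mathcal U$, so
\begin{equation}\label{index}
|N_\theta^\flat:\Z(N^\flat_\theta)|\le|N:L\Z(N)|.
\end{equation}

\begin{proposition}\label{cliff}
If $N_\theta^\flat$ has property \textup{(T)} for all $\theta\in\Theta$, then there is a $P$-congruent $A$-equivalence between $\Irr_{p'}(N)$ and $\Irr_{p'}(M)$.
\end{proposition}

\begin{proof}
\textbf{First step: the inertia groups.} Fix $\theta\in\Theta$ and write $N^\flat=N_\theta^\flat$. Let $\iota$ be the tautological character of $N^\flat\cap K^\times$, so that $\mathcal T\cong KN^\flat e_\iota$. The preimage of $LP/L$ in $N^\flat$ is nilpotent. Its Sylow $p$-subgroup $R$ is a Sylow $p$-subgroup of $N^\flat$, and $\N_{N^\flat}(R)$ is the preimage of $M_\theta/L$.

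The group $\hat A_\theta$ acts on $\mathcal U$ and stabilizes $N^\flat$ and $R$. Its action on $\mathcal T$ is induced by the continuous homomorphism
\[\hat A_\theta\to\Aut(N^\flat)_R\times\Gamma,\qquad a=(\alpha,\sigma)\mapsto(a|_{N^\flat},\sigma),\]
whose image fixes $e_\iota$.

Let $W^\flat$ be the equivalence given by property (T). It preserves central characters by (E2). So $W_\theta=\mathcal S\otimes_Ke_\iota W^\flat$ is a Morita bimodule which defines a bijection
\[\Irr_{p'}(N_\theta\mid\theta)\to\Irr_{p'}(M_\theta\mid\theta),\qquad\eta\mapsto\eta'.\]
The diagonal action of $\hat A_\theta$ on $W_\theta$ satisfies (E1). For $m\in M_\theta$ write $me_\theta=s\otimes t$ with $s\in\mathcal S^\times$ and $t\in\N_{N^\flat}(R)$. Then $c_m$ acts on $\mathcal S$ as $c_s$ and on $N^\flat$ as $c_t$, so (E2) holds for $m$.

\textbf{Second step: induction of characters.} Every $p'$-character of $N$ or $M$ lies over a unique $M$-orbit in $\Theta$, see \cite[Lemma 9.3]{Nav18}. Choose one $\theta$ in each $\hat A$-orbit. By the Clifford correspondence, sending $\chi=\operatorname{Ind}^N\eta$ to $\psi=\operatorname{Ind}^M\eta'$ extends to an $\hat A$-equivariant bijection $\Irr_{p'}(N)\to\Irr_{p'}(M)$. Moreover $\hat A_\chi=c(M)\hat A_{\theta,\eta}$. The group $\hat A_{\theta,\eta}$ acts diagonally on
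\[W(\chi,\psi)=KN\otimes_{KN_\theta}W(\eta,\eta')\otimes_{KM_\theta}KM.\]
If $c_m\in\hat A_{\theta,\eta}$ with $m\in M$, then $m\in M_\theta$ and $c_m$ acts as conjugation by $m$. So this action and (E2) together define a link.

\textbf{Third step: the congruence.} Let $\alpha\in A_\psi$ centralize $P$ and let $\rho$ be $\alpha$-twisted. The map $\alpha\otimes\rho$ commutes with $P$ and permutes the $L$-isotypic components of $V_\chi$. The components not fixed by $P$ thus contribute a multiple of $p$ to its trace. The remaining components, like those of $V_\psi$, belong to the $\N_N(P)$-conjugates of $\theta$. After conjugating $(\alpha,\rho)$ by $\N_N(P)$, it suffices to compare the traces on the $\theta$-components in the case that $\alpha$ fixes $\theta$.

On $V_{\eta'}$ we have $\rho=\rho_\theta\otimes\rho^\flat$ according to the decomposition $\mathcal S\otimes\mathcal T$, with both factors of finite order. Then $\alpha\otimes\rho=\rho_\theta\otimes(\alpha\otimes\rho^\flat)$ on $V_\eta$. As $W^\flat$ is $R$-congruent, it remains to show that $\alpha$ centralizes $R$.

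Let $t\in R$, and choose $x\in P$ with $xe_\theta=s\otimes t$. Since $\alpha(x)=x$, we have $\alpha(t)=\mu t$ and $\alpha(s)=\mu^{-1}s$ for a scalar $\mu$. Taking determinants in $\mathcal S$ gives $\mu^{\theta(1)}=1$. But $\mu=\alpha(t)t^{-1}\in R$ has $p$-power order, so $\mu=1$.
\end{proof}

\subsection{Components}

\begin{proposition}\label{comp}
Suppose that $N$ has a component whose simple quotient $S$ has order divisible by $p$ and satisfies the inductive Turull condition. Then there are an $\Aut(N)_P$-stable subgroup $H$ with $\N_N(P)\le H<N$ and a $P$-congruent $c(H)\Aut(N)_P$-equivalence between $\Irr_{p'}(N)$ and $\Irr_{p'}(H)$.
\end{proposition}

\begin{proof}
Let $G$, $P_0$, $M_0$ and $W_0$ be the covering group, Sylow subgroup, intermediate subgroup and equivalence from Definition \ref{defind}. The group
\[\Aut(G^n)_{M_0^n}=\Aut(G)_{M_0}\wr\mathfrak S_n\]
and $\Gamma$ act on the tensor power $W_0^{\otimes n}$, making it an equivalence between $\Irr_{p'}(G^n)$ and $\Irr_{p'}(M_0^n)$. It is $P_0^n$-congruent, because an automorphism centralizing $P_0^n$ stabilizes every factor.

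Let $L$ be the product of the $n$ components of $N$ with simple quotient $S$, and $Q=P\cap L$. Then $L/O_p(L)\cong G^n/Z_0$ for a central $p'$-subgroup $Z_0$, and we may assume that $Q$ maps onto the image of $P_0^n$. Every automorphism of $L$ induces a unique automorphism of $G^n$. Let $M$ be the preimage of $M_0^n/Z_0$ in $L$. It is a proper $\Aut(L)_Q$-stable subgroup containing $\N_L(Q)$.

Since $L$ is perfect, transfer gives $O_p(L)\le Q'$. So the central subgroup $O_p(L)$ lies in the kernel of every $p'$-character of $L$ and of $M$. The summand of $W_0^{\otimes n}$ on which $Z_0$ acts trivially is therefore a $Q$-congruent $\Aut(L)_M$-equivalence between $\Irr_{p'}(L)$ and $\Irr_{p'}(M)$.

Put $H=M\N_N(Q)$. Then $N=LH$ by the Frattini argument, and $L\cap H=M$. Now apply Lemma \ref{up}, noting that $Q$-congruence implies $P$-congruence.
\end{proof}

\subsection{Proofs of the main results}

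\begin{proof}[Proof of Theorem \ref{reduction}]
By Lemma \ref{conseq} it suffices to show that every group satisfying the hypothesis has property (T). The hypothesis passes to subgroups of $p'$-index, to quotients and to central extensions. Let $N$ be a counterexample with $|N:\Z(N)|$ minimal. Then $P$ is not normal in $N$, since otherwise the identity equivalence would do.

Let $H$ be an $\Aut(N)_P$-stable subgroup with $\N_N(P)\le H<N$. As $\Z(N)\le H$, the group $H$ has property (T) by minimality. By Remark \ref{basic}(b) there is then no $P$-congruent $c(H)\Aut(N)_P$-equivalence between $\Irr_{p'}(N)$ and $\Irr_{p'}(H)$.

This has two consequences. By Proposition \ref{comp}, all components of $N$ are $p'$-groups. By \eqref{index} and Proposition \ref{cliff}, we have $N=L\N_N(P)$ for every non-central characteristic subgroup $L$.

In particular $O_p(N)$ is central, because it is contained in $P$ and $P$ is not normal. The generalized Fitting subgroup of $N$ is not central, and it lies in $O_p(N)O_{p'}(N)$. So $L=O_{p'}(N)$ is not central, and $N=L\N_N(P)$.

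We have $L\cap\N_N(P)=\C_L(P)$, and every $p'$-character of $N$ lies over a $P$-invariant character of $L$. Pull back the equivalence of Proposition \ref{glau} along $\Aut(N)_P\to\Aut(LP)_P$, and apply Lemma \ref{up} with $H=\N_N(P)$. This shows that $N$ has property (T), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak L$ be the class of groups satisfying the hypothesis of the theorem. By Theorems \ref{lie} and \ref{reduction} it suffices to show that a subgroup $H$ of $p'$-index in $G\in\mathfrak L$ lies in $\mathfrak L$. We use induction on $|G|$.

If $L\trianglelefteq G$, then $H\cap L$ and $HL/L$ have $p'$-index in $L$ and $G/L$. So we may assume that $G$ is simple of Lie type in characteristic $p$ and that $H<G$. If $G$ is $\mathrm{Sp}_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ or ${}^2G_2(3)'$, then $H$ is solvable by \cite{Atlas}. Otherwise $H$ lies in a proper parabolic subgroup by Tits' lemma \cite[Theorem 2.6.7]{GLS}. Parabolic subgroups belong to $\mathfrak L$, so the induction hypothesis applies.
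\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The groups in (a) and (b) belong to $\mathfrak L$ by the structure of finite reductive groups and the solvability of the outer automorphism groups. By Larsen and Pink \cite[Theorem 0.2]{LP}, a finite subgroup of $\mathrm{GL}_n(\overline{\F}_p)$ has a normal subgroup of index bounded in terms of $n$ whose non-abelian composition factors are of Lie type in characteristic $p$. If $p$ exceeds this bound, the quotient is a $p'$-group. This gives (c).
\end{proof}

\end{document}
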